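\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\lb}{\lambda}
\newcommand{\Hm}{{\mathcal H}^{m-1}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\ed}{{\mathsf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp bounds for the torsion function\\ with Robin or Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $u_b$ be the torsion function and $\lb$ the bottom of the spectrum of the Laplacian with Robin parameter $b\in(0,\infty]$ on an open set in $\R^m$, $m\ge2$. We show that the supremum of $\lb\|u_b\|_\infty$ over all open sets with $\sqrt\lb/b=s$ is $\frac m4\log(1+s)+O(1)$. Thus the logarithm in the bound of van den Berg and Bucur cannot be removed. For all small $s$, and in particular for Dirichlet boundary conditions, we determine this supremum exactly. For the Robin $p$-Laplacian we obtain a bound which does not involve the measure of the set, and which is optimal up to an additive constant for every $p\in(1,\infty)$.
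\end{abstract}
\begin{center}\textbf{Keywords}: Torsion function, Robin boundary conditions, $p$-Laplacian, best constant.\end{center}

\section{Introduction}\label{sec1}

Let $\Om$ be a non-empty open subset of $\R^m$, $m\ge2$, and let $1<p<\infty$, $p'=p/(p-1)$ and $0<b\le\infty$. The torsion function $u_b$ is, formally, the solution of
\[
-\Delta_pu=1\ \text{ in }\Om,\qquad |\nabla u|^{p-2}\frac{\partial u}{\partial n}+b|u|^{p-2}u=0\ \text{ on }\partial\Om,
\]
where $b=\infty$ stands for the Dirichlet condition. To give this a meaning on an arbitrary open set, put
\[
q(v)=\int_\Om|\nabla v|^p+b\int_{\partial\Om}|v|^p .
\]
All boundary integrals are taken with respect to the Hausdorff measure $\Hm$. We work in the Maz'ya space $X=W^1_{p,p}(\Om,\partial\Om)$, the closure in $W^{1,p}(\Om)\times L^p(\partial\Om)$ of the functions $v\in W^{1,p}(\Om)\cap C_c(\overline\Om)$ with $q(v)<\infty$; see \cite{M}. For bounded Lipschitz sets $X=W^{1,p}(\Om)$. If $b=\infty$ we take $X=W^{1,p}_0(\Om)$ and omit all boundary integrals. The bottom of the spectrum is
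\[
\lb=\lb(\Om,b)=\inf\{q(v):v\in X,\ \|v\|_{L^p(\Om)}=1\}.
\]
We define $u_b$ as the increasing limit, as $L\to\infty$, of the minimisers $u_{b,L}\in X$ of
\[
v\mapsto q(v)+L^{-1}\int_\Om|v|^p-p\int_{\Om\cap B_L}v,\qquad B_L=\{|x|<L\}.
\]
This is the usual weak solution if $|\Om|<\infty$. For $p=2$ it is the integral of the heat kernel over space and time.

For $p=2$ and $b=\infty$ the torsion function is the expected lifetime of Brownian motion, and the product $\lb\|u_\infty\|_\infty$ has been much studied. It was bounded for simply connected planar sets by Ba\~nuelos and Carroll \cite{BC}, and for all open sets by van den Berg and Carroll \cite{vdBC}; see also \cite{GS}. Its infimum is $1$ \cite{vdB,HLP}. Vogt \cite{V} proved that
\begin{equation}\label{vogt}
\lb\|u_\infty\|_\infty\le \frac m8+0.61\sqrt m+1,
\end{equation}
and observed that balls give $m/8+O(m^{1/3})$. Ba\~nuelos, Mariano and Wang \cite{BMW} refined this estimate, obtaining $2.0379$ for $m=2$, and recorded the sharp upper bound as an open problem.

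For $p=2$ and $b<\infty$, van den Berg and Bucur \cite[Theorem 1]{vdBB} proved that
\begin{equation}\label{old}
1\le\lb\|u_b\|_\infty\le6m\log\big(2^{11}3\sqrt3\,m(1+b^{-1}\lb^{1/2})\big),
\end{equation}
and left open whether the logarithm is needed. For $p\ne2$ they obtained a bound in terms of $\lb$ if $b=\infty$, and a bound which also involves $|\Om|$ if $b<\infty$. They expected the dependence on $|\Om|$ to be removable.

The quantities $\lb^{1/(p-1)}\|u_b\|_\infty$ and
\[
s=b^{-1}\lb^{1/p'}\in[0,\infty)
\]
are invariant under the scaling $(\Om,b)\mapsto(t\Om,t^{1-p}b)$. The best possible bound of the type \eqref{old} is therefore
\[
\M_{m,p}(s)=\sup\big\{\lb^{1/(p-1)}\|u_b\|_\infty:\ \lb=\lb(\Om,b)>0,\ b^{-1}\lb^{1/p'}=s\big\}.
\]
We write
\[
\kappa=p^{p'},\qquad \Lc(s)=\frac m\kappa\Big(\log(e+s)+(2-p)\log\log(e+s)\Big).
\]
Our first two results determine $\M_{m,p}$ up to a bounded error.

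\begin{theorem}\label{T1}
Let $\Om\subset\R^m$ be open, $1<p<\infty$ and $0<b\le\infty$. Then $u_b$ is bounded if and only if $\lb>0$. If $\lb>0$ then
\begin{equation}\label{up}
1\le\lb^{1/(p-1)}\|u_b\|_\infty\le\Lc(m^{1-p}s)+C_p\,m,
\end{equation}
where $C_p$ depends on $p$ only. For $p=2$,
\begin{equation}\label{up2}
\lb\|u_b\|_\infty\le\frac m4\log\Big(1+\frac{\sqrt\lb}{mb}\Big)+3m.
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
For $m\ge2$ and $1<p<\infty$ there is a constant $C_{m,p}$ such that
\[
|\M_{m,p}(s)-\Lc(s)|\le C_{m,p}\qquad\text{for all }s\ge0.
\]
\end{theorem}

So the logarithm in \eqref{old} is necessary, and its exact coefficient is $m/4$. For $p\ne2$ there is also a second unbounded term.

For $p=2$ and small $s$ we find the best constant itself. Let $y$ be the solution on $(0,\infty)$ of
\begin{equation}\label{ode}
y'=\frac{1-y^2}{1+3y^2}\Big(3y^2-1-\frac{m-1}r\,y\Big),\qquad y(\infty)=\frac1{\sqrt3}.
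\end{equation}
Let $j_1$ be the first positive zero of the Bessel function $J_{m/2-1}$, and let $R\in(0,j_1)$ be the root of
\begin{equation}\label{root}
\frac{J_{m/2}(R)}{J_{m/2-1}(R)}=y(R)+\frac{2R}m\big(1-y(R)^2\big).
\end{equation}
Both $y$ and $R$ exist and are unique (Lemma \ref{Lode}). Put
\[
\Theta_m=\frac{R^2}{2m}+\frac1{2(1-y(R)^2)}.
\]

\begin{theorem}\label{T3}
For every $m\ge2$ there is $s_m>0$ such that
\[
\M_{m,2}(s)=\Theta_m\qquad\text{for }0\le s\le s_m,
\]
while $\M_{m,2}(s)\ge\Theta_m$ for all $s$. In particular $\Theta_m$ is the best constant in the Dirichlet inequality $\lb\|u_\infty\|_\infty\le C$ for open sets in $\R^m$. As $m\to\infty$,
\begin{equation}\label{asy}
\Theta_m=\frac m8+\frac{\sqrt{\pi m}}4+O(m^{1/3}).
\end{equation}
\end{theorem}

Hence a term of order $\sqrt m$ is needed in \eqref{vogt}, although it is absent for balls. A numerical integration of \eqref{ode}, which is not used below, gives $\Theta_2\approx1.66$. The value for a disc is about $1.45$.

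The proofs of \eqref{vogt} and \eqref{old} rest on heat kernel bounds, whereas ours are elliptic. Theorem \ref{T1} is proved in Section \ref{sec2}. As in \cite{vdBB} we use Caccioppoli inequalities and the Sobolev inequality in $BV$, and we localise with exponential weights as in \cite{V}. In Section \ref{sec3} we prove Theorem \ref{T2} by means of a branching version of the classical rooms and passages. Theorem \ref{T3} is proved in Section \ref{sec4}.

\section{Proof of Theorem \ref{T1}}\label{sec2}

Elements of $X$ are extended by $0$ outside $\Om$ in volume integrals, and are represented by their second component in boundary integrals. The space $X$ is stable under truncation, under composition with Lipschitz functions which vanish at $0$, and under multiplication by bounded Lipschitz functions. Let $\omega_m=|B_1|$. The first lemma is essentially due to Maz'ya \cite{M}.

\begin{lemma}\label{LBV}
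Let $0\le v\in X$ with $\int_{\partial\Om}v<\infty$. The distributional gradient of $v$ in $\R^m$ is $1_\Om\nabla v\,dx+\nu$, where $|\nu|\le v\,\Hm|_{\partial\Om}$. Consequently
\begin{equation}\label{sob}
m\omega_m^{1/m}\|v\|_{L^{m/(m-1)}}\le\int_\Om|\nabla v|+\int_{\partial\Om}v .
\end{equation}
\end{lemma}
\begin{proof}
The first assertion says that
\begin{equation}\label{gg}
\Big|\int_\Om\dv(vZ)\Big|\le\int_{\partial\Om}v|Z|\qquad\text{for }Z\in C^1_c(\R^m;\R^m).
\end{equation}
Suppose that $v\in C_c(\overline\Om)$. For $t>0$ the essential boundary of $\{x\in\Om:v>t\}$ meets $\R^m\setminus\Om$ only in $\partial\Om\cap\{v\ge t\}$. So the assertion follows from Federer's criterion for finite perimeter and the coarea formula \cite{AFP}. In general, let $v_k\in C_c(\overline\Om)$ converge to $v$ in $X$. For $\delta>0$ we have $(v_k-\delta)^+\to(v-\delta)^+$ weakly in $W^{1,p}(\Om)$ and strongly in $L^1(\partial\Om)$. Thus \eqref{gg} holds for $(v-\delta)^+$, and we let $\delta\to0$. Finally \eqref{sob} is the Sobolev inequality in $BV$ with the isoperimetric constant.
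\end{proof}

In the next three lemmas we scale so that $\lb=1$ and $b=1/s$. We let $w=u_{b,L}$, and use only that $0\le w\in X$ and
\begin{equation}\label{sub}
\int_\Om|\nabla w|^{p-2}\nabla w\cdot\nabla\psi+b\int_{\partial\Om}w^{p-1}\psi\le\int_\Om\psi\qquad\text{for }0\le\psi\in X.
\end{equation}
Fix $0<\eps\le1/(2p+1)$, and put
\[
\rho(x)=e^{-p\eps|x-x_0|},\qquad\Lambda=(1-\eps)^{p-1}(1-(p+1)\eps),\qquad\alpha=(p\Lambda)^{1/(p-1)},
\]
\[
\mu(t)=\sup_{x_0\in\R^m}\int_{\{w>t\}}\rho,\qquad r(t)=\frac1m\Big(\frac{\mu(t)}{\omega_m}\Big)^{1/m}.
\]

\begin{lemma}\label{Lcac}
Let $f$ be convex, non-decreasing and Lipschitz on $[0,\infty)$ with $f(0)=0$, and let $F(t)=\int_0^t(f')^p$. Then
\begin{align}
\int_\Om|\nabla f(w)|^p\rho+b\int_{\partial\Om}w^{p-1}F(w)\rho&\le2\int_\Om F(w)\rho,\label{c1}\\
\Lambda\int_\Om f(w)^p\rho&\le\int_\Om F(w)\rho.\label{c2}
\end{align}
\end{lemma}
\begin{proof}
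Let $E^p$ be the left-hand side of \eqref{c1}, and let $N^p=\int f(w)^p\rho$. Convexity gives $F\le f(f')^{p-1}$. So \eqref{sub} with $\psi=F(w)\rho$ yields
\[
E^p\le\int_\Om F(w)\rho+p\eps E^{p-1}N.
\]
H\"older's inequality gives $f(t)^p\le t^{p-1}F(t)$. As $\lb=1$, it follows that $N\le q(f(w)\rho^{1/p})^{1/p}\le E+\eps N$. Hence $(1-\frac{p\eps}{1-\eps})E^p\le\int F(w)\rho$, and both claims follow.
\end{proof}

The next lemma is the source of the constant $\kappa$. It is analogous to Brooks' relation between the spectrum and the decay of volume \cite{Br}.

\begin{lemma}\label{Ldec}
Let $k_p=(p-1)e^{2p}/(2^p-1-p)$. For $t\ge2/\alpha$,
\[
r(t)\le\frac{k_p^{1/2}}{p\eps}\exp\big(-\kappa\Lambda^{1/(p-1)}t/m\big).
\]
\end{lemma}
\begin{proof}
Put $T=t-1/\alpha$. Let $f(z)=e^{\alpha z}$ on $[1/\alpha,T]$, continued on both sides by its tangent lines. Then $f(0)=0$. The function $D=\Lambda f^p-F$ has derivative $f'\big((\alpha f)^{p-1}-(f')^{p-1}\big)$. So it decreases on $[0,1/\alpha]$ to the value $-(p-1)\Lambda e^p$, is constant on $[1/\alpha,T]$, and increases afterwards. Moreover $D(t)-D(T)=\Lambda(2^p-1-p)e^{p\alpha T}$. By \eqref{c2} we have $\int D(w)\rho\le0$, and therefore
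\[
\mu(t)\le k_pe^{-p\alpha t}\int_{\R^m}\rho=k_pe^{-p\alpha t}\,\omega_m\,m!\,(p\eps)^{-m}.
\]
It remains to note that $p\alpha=\kappa\Lambda^{1/(p-1)}$, $m!\le m^m$ and $k_p\ge1$.
\end{proof}

We finish with an iteration of Stampacchia type. The point is that above the level $t$ the Robin term acts with strength $bt^{p-1}$.

\begin{lemma}\label{Lsta}
If $t>0$ and $e\,r(t)(1+4st^{1-p})\le1$, then
\[
\|w\|_\infty\le t+\frac e2\Big(1+\frac m{p'}\Big)\big(4e\,r(t)\big)^{p'}.
\]
\end{lemma}
\begin{proof}
Let $a=p\eps\le1/2$ and $a_1=(1+1/m)a$. The quotient of the Fourier transforms of $e^{-a|x|}$ and $e^{-a_1|x|}$ is a positive multiple of
\[
\Big(\frac{a_1^2+|\xi|^2}{a^2+|\xi|^2}\Big)^{\frac{m+1}2}
=\exp\Big(\frac{m+1}2\int_0^\infty e^{-z|\xi|^2}\,\frac{e^{-a^2z}-e^{-a_1^2z}}z\,dz\Big),
\]
which is the Fourier transform of a finite positive measure. So $e^{-a|x|}$ is the convolution of $e^{-a_1|x|}$ with a positive measure, whose mass must be $(a_1/a)^m\le e$. With $v=(w-t)^+$ we conclude that
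\[
I:=\sup_{x_0}\int v\rho\le e\sup_{x_0}\int v\rho^{1+1/m}\le e\,\mu(t)^{1/m}\sup_{x_0}\|v\rho\|_{L^{m/(m-1)}}.
\]
Here $I<\infty$ because $w\in L^p$. Apply \eqref{sob} to $v\rho$, and use \eqref{c1} with $f=F=(\,\cdot-t)^+$. This gives
\[
I\le e\,r(t)\Big(\mu(t)^{1/p'}(2I)^{1/p}+\tfrac12I+2st^{1-p}I\Big).
\]
By hypothesis the last two terms contribute at most $I/2$. Hence $2I\le(4e\,r(t))^{p'}\mu(t)$. For $h=\frac e2(4e\,r(t))^{p'}$, Chebyshev's inequality now gives $\mu(t+h)\le\mu(t)/e$. The hypothesis persists at higher levels, so we may repeat this step. The increments add up to at most $h\sum_{k\ge0}e^{-kp'/m}\le h(1+m/p')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\lb>0$, and scale so that $\lb=1$. We take $t=m\tau$ and $\eps=1/(4\tau)$.

For $p=2$ let $\tau=\frac14\log(1+s/m)+\frac{11}4$. Then $\Lambda\ge1-1/\tau$ and $t\ge2/\alpha$. Since $k_2=e^4$, Lemma \ref{Ldec} gives
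\[
r(t)\le2e^6\tau e^{-4\tau}=\frac{2e^{-5}\tau}{1+s/m}\le\frac{11}2e^{-5}.
\]
As $\tau+4s/m\le\frac{17}4(1+s/m)$, we also have $e\,r(t)(1+4s/t)\le\frac{17}2e^{-4}<1$. Lemma \ref{Lsta} yields $\|w\|_\infty\le m\tau+242e^{-7}m\le m\tau+m/4$. Letting $L\to\infty$ proves \eqref{up2}.

For general $p$ let $\sigma=e+m^{1-p}s$ and $\tau=\kappa^{-1}(\log\sigma+(2-p)\log\log\sigma)+A$. If $A$ is large in terms of $p$, then $\tau$ is large and $(2\kappa)^{-1}\log\sigma\le\tau\le2A\log\sigma$. Since $\Lambda=1-O(1/\tau)$, Lemma \ref{Ldec} gives
\[
r(t)(1+4st^{1-p})\le Ce^{-\kappa\tau}(\tau+\sigma\tau^{2-p})\le C'Ae^{-\kappa A},
\]
where $C$ and $C'$ depend on $p$ only. For large $A$ Lemma \ref{Lsta} applies, and the upper bound in \eqref{up} follows.

Conversely, suppose that $M=\|u_b\|_\infty<\infty$. Let $0\le v\in X\cap C_c(\overline\Om)$. For large $L$ we test the equation of $u_{b,L}$ with $v^p(u_{b,L}+\delta)^{1-p}$. By Picone's inequality \cite{AH},
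\[
(1-M^{p-1}/L)(M+\delta)^{1-p}\int_\Om v^p\le q(v).
\]
Letting $L\to\infty$ and $\delta\to0$ we get $\lb\ge M^{1-p}>0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec3}

By adjoining a distant ball with first eigenvalue $1$, we see that
\begin{equation}\label{ball}
\M_{m,p}(1/b)\ge\|u_b\|_\infty\qquad\text{if $\Om$ is bounded and }\lb(\Om,b)\ge1.
\end{equation}
Let $T$ be a large multiple of $6m$, and suppose that
\begin{equation}\label{bT}
0<b\le T^{2-p}e^{-\kappa T/m}.
\end{equation}
We shall construct a bounded, connected Lipschitz set with $\lb(\Om,b)\ge1$ and $\|u_b\|_\infty\ge T-C$. It imitates the interval $[0,T]$ with mass $\kappa e^{\kappa t}dt$, energy $\int e^{\kappa t}|f'|^p$, and a Dirichlet condition at $T$. Its first room has side of order $Te^{-\kappa T/m}\ge bT^{p-1}$, and it branches so as to reach a volume of order $T^m$.

\subsection{Construction of the set}

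We choose first a large integer $K$ and then a small $c_0>0$, both depending on $m$ and $p$ only. Constants $C$ are independent of $T$ and $b$.

For $j=0,\dots,T-1$, divide $[j,j+1]$ into $2^{K+\lfloor\sqrt{\min(j,T-1-j)}\rfloor}$ equal parts. Let $0=t_0<\dots<t_n=T$ be the resulting points, and let $h_i=t_{i+1}-t_i$. Then
\begin{equation}\label{steps}
\sum_ih_i^{3/2}\le C,\qquad\tfrac12\le h_{i+1}/h_i\le2,\qquad h_k\le C\,2^{\sqrt{|t_i-t_k|}}\,h_i .
\end{equation}
Put $\delta=2^{-\lfloor\sqrt{T/6}\rfloor}$ and $L=T/(6m\delta)$. Every step $h_i$ in $[2T/3,5T/6]$ divides $\delta$.

To each $z\in\{1,\dots,L\}^m$ we associate a polygonal path. It arrives at the origin along the negative $x_1$-axis. It then moves by $\delta z_1,\dots,\delta z_m$ in the $x_1,\dots,x_m$-directions in turn, and finally leaves $\delta z$ in the positive $x_1$-direction. On this path we place vertices $v_0,\dots,v_n$, and we say that $v_i$ has generation $i$. If $0\le t_i-2T/3\le\delta\sum z_j$, then $v_i$ lies at arc length $t_i-2T/3$ beyond the origin. Note that $\delta\sum z_j\le T/6$. The edges between these vertices are called long. All other edges are called short, and their lengths are fixed below. Two paths share their vertices for as long as they coincide. This gives a rooted tree with $L^m$ leaves, in which every vertex has at most two children.

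Let $N_v$ be the number of paths through $v$. For $v$ of generation $i<n$ and an edge $\ed$ from $v$ to a child $v'$, we write $h=h_i$ and
\[
V_v=(c_0\delta)^mN_ve^{-\kappa(T-t_i)},\qquad V_\ed=\frac{N_{v'}}{N_v}V_v,\qquad c_\ed=(1+\sqrt h)h^{1-p}V_\ed .
\]
The room $Q_v$ is the coordinate cube with centre $v$ and side $\rho_v$, where
\[
\rho_v^m=(1-\sqrt h)\kappa hV_v-\sum_{\text{long $\ed$ from $v$}}c_\ed h^p .
\]
Since $\kappa>e$ and $K$ is large, $hV_v\le\rho_v^m\le\kappa hV_v$. The passage $P_\ed$ is a box $(0,\ell_\ed)\times S_\ed$ with axis along $\ed$, which joins $Q_v$ to $Q_{v'}$. Its length is $\ell_\ed=h-(\rho_v+\rho_{v'})/2$ if $\ed$ is long, and we take $\ell_\ed=\rho_v$ if $\ed$ is short. Its cross-section $S_\ed$ is an $(m-1)$-cube of side $d_\ed$, where
\[
d_\ed^{m-1}=c_\ed\ell_\ed^{p-1}.
\]
At a leaf $v'$ we replace the room by a rough cap
\[
Q_{v'}=\{(x,x'):x'\in S_\ed,\ \ell_\ed<x<\ell_\ed+\psi(x')\}.
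\]
Here $\psi$ is piecewise affine, $\tau\le\psi\le2\tau$, $|\nabla\psi|=1/\tau$, and $\tau>0$ is as small as we wish in terms of $T$ and $b$. Let $\Om$ be the interior of the union of the closures of all rooms, passages and caps.

We call a quantity attached to generation $i$ \emph{negligible} if it is $O((h_i/T)^N)$ for every $N$, uniformly over the tree. Such quantities are denoted by $\eps$. If $t_i\le5T/6$ then $\rho_v\le CTe^{-\kappa T/(6m)}$. If $t_i>5T/6$ then $N_v=1$ and $\rho_v\le C\delta e^{-\kappa(T-t_i)/m}$. So $\rho_v$ is negligible, and $\rho_v\le\ell_\ed\le h$. If $\rho$ is the side of a room at either end of $\ed$, then $\rho\le C\ell_\ed$ and $d_\ed^{m-1}\le2V_\ed\le4\rho^m/h$. Hence $d_\ed/\rho$ and $d_\ed/\ell_\ed$ are negligible.

The rooms and passages beyond $\delta z$ have total length at most
\[
o(\delta)+Cc_0\delta\sum_ie^{-\kappa(T-t_i)/m},
\]
which is less than $\delta/4$ if $c_0$ is small. So for large $T$ the pieces meet only as the tree prescribes, and $\Om$ is a connected Lipschitz set.

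For a room $Q_v$, let $D_v$ be the union of $Q_v$ and the passages to its children. Since $|P_\ed|=c_\ed\ell_\ed^p$,
\begin{equation}\label{vol}
|D_v|=(1-\sqrt h+\eps)\kappa hV_v .
\end{equation}
We also have
\begin{equation}\label{area}
bT^{p-1}\Hm(\partial D_v)\le Ce^{-\kappa t_i/(4m)}V_v\le Ch^{3/2}V_v .
\end{equation}
Indeed, $bT^{p-1}\le Te^{-\kappa T/m}$ by \eqref{bT}. If $t_i<2T/3$, then $\Hm(\partial D_v)\le CV_v^{1-1/m}$ and $V_v^{1/m}=\frac{c_0T}{6m}e^{-\kappa(T-t_i)/m}$. If $t_i\ge2T/3$, then $\Hm(\partial D_v)\le CV_v^{1-2/m}$ and $V_v^{1/m}\ge c_0\delta e^{-\kappa T/(3m)}$. In both cases \eqref{area} follows.

Let $f\in W^{1,p}(\Om)$. For a room, let $f_v$ be the mean of $f$ over $Q_v$, and let $E_v(f)=\int_{Q_v}|\nabla f|^p$. For a cap, let $f_v=0$, and add to $E_v(f)$ the integral of $b|f|^p$ over the graph of $\psi$. If $S$ is the end of a passage $P_\ed$ which lies on $\partial Q_v$, then
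\begin{equation}\label{ap}
\frac{c_\ed}{|S|}\int_S|f-f_v|^p\le\eps E_v(f).
\end{equation}
To see this for a room, choose $p_1>p$ such that $W^{1,p}$ of a cube has traces in $L^{p_1}$. By the H\"older, trace and Poincar\'e inequalities, the left-hand side is at most
\[
C(d_\ed/\rho_v)^{(m-1)(1-p/p_1)}(\rho_v/\ell_\ed)^{p-1}E_v(f).
\]
For a cap, integration in $x$ gives $\int_S|f|^p\le C(\tau^{p-1}+\tau/b)E_v(f)$, and we take $\tau$ small.

\subsection{The eigenvalue and the torsion function}

\begin{lemma}\label{Leig}
If $K$, and then $T$, are large enough, then $\lb(\Om,b)\ge1$.
\end{lemma}
\begin{proof}
In this proof the constants $C$ do not depend on $K$. We use repeatedly that $|a_1+a_2|^p\le(1+Ch)|a_1|^p+Ch^{1-p}|a_2|^p$. By \eqref{ap} and integration along $P_\ed$,
\begin{equation}\label{l1}
c_\ed|f_v-f_{v'}|^p\le(1+Ch)\int_{P_\ed}|\nabla f|^p+\eps\big(E_v(f)+E_{v'}(f)\big).
\end{equation}
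Since $\rho_v\le\ell_\ed\le h$, the same argument and Poincar\'e's inequality give $\int_{D_v}|f-f_v|^p\le Ch^p\int_{D_v}|\nabla f|^p$. So by \eqref{vol},
\begin{equation}\label{l2}
\int_{D_v}|f|^p\le(1-\tfrac12\sqrt h)\kappa hV_v|f_v|^p+Ch\int_{D_v}|\nabla f|^p.
\end{equation}
On a cap, $\int_{Q_v}|f|^p\le\frac12E_v(f)$ if $\tau$ is small.

If $F(T)=0$, integration by parts gives $\kappa\int_0^Te^{\kappa t}|F|^p\le p\int_0^Te^{\kappa t}|F|^{p-1}|F'|$. As $(\kappa/p)^p=\kappa$, we obtain the Hardy inequality
\[
\kappa\int_0^Te^{\kappa t}|F|^p\le\int_0^Te^{\kappa t}|F'|^p .
\]
Apply it, for each path, to the piecewise affine function with $F(t_i)=f_{v_i}$. On $[t_i,t_{i+1}]$ we have $|F|^p\ge(1-Ch)|f_{v_i}|^p-Ch|F'|^p$. Summing over the paths we find that
\[
\sum_v(1-Ch)\kappa hV_v|f_v|^p\le\sum_\ed\frac{1+Ch}{1+\sqrt h}\,c_\ed|f_v-f_{v'}|^p .
\]
Now combine this with \eqref{l1} and \eqref{l2}. Since $h\le2^{-K}$, the margins of order $\sqrt h$ absorb the errors of order $h$, and we get $\int_\Om|f|^p\le q(f)$.
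\end{proof}

\begin{lemma}\label{Ltor}
$\|u_b\|_\infty\ge T-C$.
\end{lemma}
\begin{proof}
We may assume that $u=u_b\le T$. The flux through $P_\ed$ is
\[
\Phi_\ed(x)=-\int_{\{x\}\times S_\ed}|\nabla u|^{p-2}\partial_xu,\qquad0<x<\ell_\ed .
\]
Test the equation with functions which are constant on rooms and caps, and depend on $x$ only in passages. We find that $\Phi_\ed$ is Lipschitz, with $\Phi_\ed'=|S_\ed|-b\int_{\{x\}\times\partial S_\ed}u^{p-1}$. We also find that the total flux leaving $D_v$ through the ends of its passages equals the flux entering $Q_v$, plus $|D_v|-b\int_{\partial\Om\cap\partial D_v}u^{p-1}$.

Starting at the root, choose at each vertex $v_i$ the outgoing edge $\ed_i$ for which $\Phi_\ed(\ell_\ed)/V_\ed$ is largest, and call this value $\varphi_i$. We have $\sum_\ed V_\ed=V_{v_i}$ and $V_{\ed_{i-1}}=e^{-\kappa h_{i-1}}V_{v_i}$. So by \eqref{vol} and \eqref{area},
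\[
\varphi_i\ge e^{-\kappa h_{i-1}}\varphi_{i-1}+\kappa h_i-Ch_i^{3/2},
\]
where the first term is absent for $i=0$. Using \eqref{steps} we deduce that
\[
\varphi_i\ge1-e^{-\kappa t_i}-C\sum_{k\le i}e^{-\kappa(t_i-t_k)}h_k^{3/2}\ge1-C\sqrt{h_i}.
\]
Since $\Phi_\ed(x)\ge\Phi_\ed(\ell_\ed)-|P_\ed|$ and $|P_\ed|\le2hV_\ed$, each chosen edge satisfies
\begin{equation}\label{flux}
\Phi_\ed\ge(1-C\sqrt h)V_\ed\qquad\text{on }[0,\ell_\ed].
\end{equation}
There is a constant $t_*\ge1$ such that the right-hand side is at least $V_\ed/2$ whenever $t_*\le t_i\le T-t_*$. We claim that for these $i$,
\begin{equation}\label{drop}
u_{v_i}-u_{v_{i+1}}\ge h_i-Ch_i^{3/2}.
\end{equation}
The lemma follows by summing \eqref{drop} and using \eqref{steps}.

Write $v,v'$ for the ends of $\ed=\ed_i$, and omit the index $\ed$ from $P,S,\ell,d,\Phi$. Note that $V_v/V_\ed\le(T/h)^m$, because branching occurs only where $h\le\delta$. Let $\zeta$ equal $1$ on $Q_v\cup P\cup Q_{v'}$, decrease linearly to $0$ along the other passages attached to these rooms, and vanish elsewhere. Testing with $u\zeta^p$ gives the crude bound
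\begin{equation}\label{crude}
\int_{Q_v\cup P\cup Q_{v'}}|\nabla u|^p\le CT^ph^{1-p}V_v\le H^pc_\ed,\qquad H=(T/h)^C.
\end{equation}

Let $\bar u(x)$ be the mean of $u$ over $\{x\}\times S$. Put $\sigma=(d/\ell)^{1/2}$, which is negligible, and
\[
\chi(x)=\min\Big\{1,\frac x{\sigma\ell},\frac{\ell-x}{\sigma\ell}\Big\},\qquad g=\chi/\Phi .
\]
We test with the function equal to $g(u-\bar u)$ on $P$ and to $0$ elsewhere. It has integral $0$, so that
\[
\int_Pg|\nabla u|^p+\int_0^\ell\chi\bar u'=-\int_Pg'(u-\bar u)|\nabla u|^{p-2}\partial_xu-b\int_{\partial\Om\cap\partial P}u^{p-1}g(u-\bar u).
\]
Both terms on the right are negligible. For the first, \eqref{area} gives $\ell|\Phi'|\le CV_v$, whence $|g'|\le CV_v/(\sigma\ell V_\ed^2)$. By Poincar\'e's inequality on $S$ and \eqref{crude}, the term is $O(\sigma H^pc_\ed V_v/V_\ed^2)$. For the second, the $L^1$ trace inequality on $S$, \eqref{crude} and \eqref{area} give the bound
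\[
CbT^{p-1}V_\ed^{-1}\int_P|\nabla u|\le CbT^{p-1}V_\ed^{-1}d^{m-1}H\le C\sigma^2HV_v/V_\ed .
\]
On the left, H\"older's inequality gives $\int_{\{x\}\times S}|\nabla u|^p\ge\Phi\,(\Phi/|S|)^{1/(p-1)}$. So by \eqref{flux},
\[
\int_Pg|\nabla u|^p\ge(1-2\sigma)(\min\Phi/c_\ed)^{1/(p-1)}\ge h-Ch^{3/2}.
\]
Finally, \eqref{crude} gives $\int_0^\ell(1-\chi)|\bar u'|\le(2\sigma)^{1/p'}H$. By \eqref{ap} and \eqref{crude}, both $\bar u(0)-u_v$ and $\bar u(\ell)-u_{v'}$ are negligible. Hence $-\int_0^\ell\chi\bar u'=u_v-u_{v'}+\eps$, and \eqref{drop} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The upper bound follows from \eqref{up}, and so does the lower bound for bounded $s$. For large $s$, let $T$ be the largest multiple of $6m$ with $T^{p-2}e^{\kappa T/m}\le s$. Then $T=\Lc(s)+O(1)$, and $b=1/s$ satisfies \eqref{bT}. Lemmas \ref{Leig} and \ref{Ltor} together with \eqref{ball} give $\M_{m,p}(s)\ge T-C$.
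\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec4}

In this section $p=2$. We identify functions of $r=|x|$ with radial functions on $\R^m$.

\subsection{The extremal profile}

We shall construct a solution $(w,\eta)$ of
\begin{equation}\label{ric}
(w^2\eta)'+\frac{m-1}r\,w^2\eta=w^2\eta^2+w^2-w .
\end{equation}
Put
\[
U=\frac1{2(1-y^2)},\qquad N=U+\frac{r^2}{2m},\qquad\J=\frac{J_{m/2}}{J_{m/2-1}},
\]
so that $\Theta_m=N(R)$. The differential equation in \eqref{ode} says precisely that $(U,y)$ solves \eqref{ric}. Bessel's equation gives $\J'=\J^2-\frac{m-1}r\J+1$.

\begin{lemma}\label{Lode}
Problem \eqref{ode} has a unique solution. It satisfies $1/\sqrt3<y<1$, and $U$ is decreasing and convex. Equation \eqref{root} has a unique root $R\in(0,j_1)$, and $N'(R)\ge0$.
\end{lemma}
\begin{proof}
With $z=\frac{m-1}r-3y+\frac1y$ the differential equation gives
\begin{equation}\label{yz}
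y'=-\frac{y(1-y^2)}{1+3y^2}\,z,\qquad z'=-\frac{m-1}{r^2}+\Big(\frac1y-y\Big)z .
\end{equation}
Solve backwards from $y_L(L)=1/\sqrt3$. Since $z(L)>0$, and $z'<0$ at any zero of $z$, the function $z$ stays positive. The constant $1$ is a solution, so $y_L$ exists on $(0,L]$ and takes values in $[1/\sqrt3,1)$. As $L\to\infty$, $y_L$ increases to a solution $y>1/\sqrt3$ with $z\ge0$. It follows that $y(\infty)=1/\sqrt3$, $y<1$ and $z>0$. The right-hand side of \eqref{ode} increases with $y$ for large $r$ and $y$ near $1/\sqrt3$. So two distinct solutions cannot both tend to $1/\sqrt3$.

Next, \eqref{yz} gives
\[
z''=\frac{2(m-1)}{r^3}+\Big(\frac1y-y\Big)z'-\Big(1+\frac1{y^2}\Big)y'z,
\]
which is positive wherever $z'\ge0$. Since $z>0$ and $z(\infty)=0$, we conclude that $z'<0$ everywhere. Now
\begin{equation}\label{Up}
-U'=\frac{y^2}{(1-y^2)(1+3y^2)}\,z
\end{equation}
is a product of positive decreasing functions of $r$. So $U$ is decreasing and convex.

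Equation \eqref{root} reads $\J=G$, where $G=y+r/(mU)$. From \eqref{ric} and the equation for $\J$ we find that
\[
(\J-G)'=\Big(\J+G-\frac{m-1}r\Big)(\J-G)+\frac{y+G}U\,N' .
\]
The function $\J-G$ is negative near $0$ and tends to $+\infty$ at $j_1$. At its first zero $R$ we therefore have $N'(R)\ge0$. By strict convexity $N'>0$ beyond $R$, and hence $\J-G>0$ on $(R,j_1)$.
\end{proof}

Let $w_0=\Theta_m-r^2/(2m)$, and define
\[
(w_*,\eta)=\begin{cases}(w_0,\ \J+w_0'/w_0),&0\le r\le R,\\ (U,\ y),&r\ge R.\end{cases}
\]
Both functions are continuous by \eqref{root}. Since $\Delta w_0=-1$, the first pair also solves \eqref{ric}.

\begin{lemma}\label{Leta}
On $[0,R]$ we have $0\le\eta<1$ and $\eta'\ge0$.
\end{lemma}
\begin{proof}
Let $r_0=(2m\Theta_m)^{1/2}>R$ be the zero of $w_0$. We first show that $r_0\ge j_1$. Consider the locally Lipschitz function
\[
F(P)=\min_{w>0}\big(P^2w^{-2}+w^2-w\big).
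\]
For $P_*=U^2y$ the minimum is attained at $w=U$, because $2U(1-y^2)=1$. So \eqref{ric} gives $P_*'+\frac{m-1}rP_*=F(P_*)$. If $r_0<j_1$, then $P=w_0^2\J+w_0w_0'$ satisfies $P'+\frac{m-1}rP\ge F(P)$ on $[R,r_0)$, and $P(R)=P_*(R)$. Comparison gives $0=P(r_0)\ge P_*(r_0)>0$, a contradiction.

Let $j_1<j_2<\cdots$ be the positive zeros of $J_{m/2-1}$. The product formula for Bessel functions \cite[Section 15.41]{W} gives
\[
\eta=\sum_{i\ge1}\frac{2r}{j_i^2-r^2}-\frac{2r}{r_0^2-r^2}\qquad\text{on }[0,R].
\]
As $r_0\ge j_1$, this has non-negative Taylor coefficients. Finally $\eta(R)=y(R)<1$.
\end{proof}

Let $\theta>0$ solve $\theta'=-\eta\theta$. It decays exponentially. Put
\[
k=\theta^2\big(2(1-\eta^2)w_*-1\big).
\]
Then $k=0$ for $r\ge R$. By Lemma \ref{Leta}, $k$ lies between two positive multiples of $R-r$ on $[0,R]$. We normalise $\theta$ so that $\int_{\R^m}k=1$.

\subsection{The upper bound}

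Let $\lb=1$, $b\ge2$ and $w=u_{b,L}$. Here $c$ and $C$ denote positive constants which depend on $m$ only. By Theorem \ref{T1}, $w\le C$ in $\Om$. Testing \eqref{sub} with $(w-C)^+$ shows that the same holds on $\partial\Om$. After a translation, it suffices to prove for large $b$ that $w(0)\le\Theta_m$ if $0$ is a Lebesgue point of $w$. Put $h=w-w_*$.

\begin{lemma}\label{Lkey}
$\displaystyle\int_{B_R}kh\le-c\int_{B_R}h^2$.
\end{lemma}
\begin{proof}
By \eqref{sub} with $\psi=w\theta^2$,
\[
\int w^2\theta^2\le q(w\theta)\le\int w\theta^2+\int w^2|\nabla\theta|^2 .
\]
That is, $\mathcal F(w):=\int_{\R^m}\theta^2\big(w-(1-\eta^2)w^2\big)\ge0$. On the other hand \eqref{ric} gives
\[
(r^{m-1}\theta^2w_*^2\eta)'=-r^{m-1}\theta^2\big(w_*-(1-\eta^2)w_*^2\big),
\]
so that $\mathcal F(w_*)=0$. Hence $0\le\mathcal F(w_*+h)=-\int kh-\int\theta^2(1-\eta^2)h^2$.
\end{proof}

This settles the Dirichlet case. Indeed, if $b=\infty$ then $-\Delta w\le1$ in all of $\R^m$. So $h$ is subharmonic in $B_R$, and $h(0)\le\int kh\le0$.

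For $b<\infty$ the mean value inequality may fail, because $w$ jumps at $\partial\Om$. We show that for large $b$ the error is outweighed by the Robin term and by the quadratic term in Lemma \ref{Lkey}. The following observation is used three times. Let $B$ be a ball, and let $g\in C^2(\overline B)$ be positive with $|\nabla g|\le bg/2$. If $0\le\psi\in X$ vanishes outside $B\cap\{w>g\}$, then \eqref{sub}, and \eqref{gg} with $Z=\nabla g$ on $B$, give
\begin{equation}\label{kato}
\int_\Om\nabla(w-g)\cdot\nabla\psi+\frac b2\int_{\partial\Om}w\psi\le\int_\Om(1+\Delta g)\psi .
\end{equation}

\medskip\noindent\emph{Step 1: truncation from below.}
On $B_R$ let $g=w_0(R)e^{-\beta(R^2-r^2)}$ and $\hat w=\max\{w,g\}$, where $\beta>0$. At points where $w<g$,
\[
\hat w-w\le\frac{g}{w_0(w_0-g)}\,h^2\le\frac{h^2}{\beta w_0(R)\,(R^2-r^2)} .
\]
Since $k\le C(R-r)$, Lemma \ref{Lkey} allows us to fix $\beta=\beta(m)$ such that
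\begin{equation}\label{s1}
\int_{B_R}k(\hat w-w_0)\le-c\int_{B_R}h^2 .
\end{equation}
Let $v=(w-g)^+$, so that $\hat w=g+v$, and let $\Gamma=\partial\Om\cap B_R\cap\{w>g\}$. By Lemma \ref{LBV}, the distributional gradient of $v$ in $B_R$ is $1_\Om\nabla v\,dx+\nu$ with $|\nu|\le v\Hm|_\Gamma$. Let $0\le\phi\in C^2(\R^m)$ vanish outside $B_R$. For large $b$ we may use \eqref{kato} with $\psi=\phi\min\{v/\delta,1\}$. Letting $\delta\to0$, and using $\Delta g\ge0$, we get
\[
\int_\Om\nabla v\cdot\nabla\phi+\frac b2\int_\Gamma w\phi\le\int_{B_R}(1+\Delta g)\phi=\int_{B_R}(g-w_0)\Delta\phi .
\]
Therefore
\begin{equation}\label{s2}
-\int_{B_R}(\hat w-w_0)\Delta\phi\le-\frac b2\int_\Gamma w\phi+\int\nabla\phi\cdot d\nu .
\end{equation}

\medskip\noindent\emph{Step 2: passing to an average near the origin.}
Let $0<\varrho<R/4$, and let $k_1$ be a smooth radial probability density supported in $\{2\varrho<r<3\varrho\}$. Let $\phi$ be the radial solution of $-\Delta\phi=k_1-k$ which vanishes for $r\ge R$. For $r\ge3\varrho$ we have $-m\omega_mr^{m-1}\phi'=\int_{B_R\setminus B_r}k$, so $\phi(3\varrho)\to\infty$ as $\varrho\to0$. In $B_{3\varrho}$ we have $\phi\ge\phi(3\varrho)-C\varrho^2$. We may thus fix $\varrho=\varrho(m)$ such that $\phi>0$ in $B_R$. Then
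\[
\phi\ge c(R-r)^3,\qquad|\nabla\phi|\le C(R-r)^2\qquad\text{in }B_R.
\]
Put $A=\int_\Gamma w\phi$. This is finite, because $w\ge c$ on $\Gamma$ and $w\in L^2(\partial\Om)$. On $\Gamma$ we have $v\le h^++w_0-g\le h^++C(R-r)w$. Hence
\[
\int|\nabla\phi|\,d|\nu|\le CA+C\int_{\partial\Om\cap B_R}h^+(R-r)^2 .
\]
Now use \eqref{kato} with $w_0$ in place of $g$, and with $\psi=h^+(R-r)^2$ on $B_R$. By Young's inequality,
\[
\frac b2\,w_0(R)\int_{\partial\Om\cap B_R}h^+(R-r)^2\le\int_{B_R}h^2 .
\]
Together with \eqref{s1} and \eqref{s2}, this shows that for large $b$
\begin{equation}\label{s3}
\int k_1(\hat w-w_0)\le-\Big(c-\frac Cb\Big)\int_{B_R}h^2-\Big(\frac b2-C\Big)A\le-\frac b4A .
\end{equation}

\medskip\noindent\emph{Step 3: the value at the origin.}
Take the Poisson integrals of $\hat w-w_0$ over the spheres $\partial B_r$, and average them with the weight $m\omega_mr^{m-1}k_1(r)\,dr$. This gives a harmonic function $H$ in $B_{2\varrho}$. On $B_\varrho$ the function $W=w_0+H$ satisfies
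\[
\Delta W=-1,\qquad W\ge\min g\ge c,\qquad|\nabla W|\le C,
\]
and $W(0)\le\Theta_m-bA/4$ by \eqref{s3}.

Let $\Pi$ be the Newtonian potential of $-\dv(\nu|_{B_{4\varrho}})$. Since $|x|^{1-m}$ is locally integrable, $\|\Pi\|_{L^1(B_R)}\le C|\nu|(B_{4\varrho})\le CA$. By \eqref{s2}, $\hat w-w_0-\Pi$ is subharmonic in $B_{4\varrho}$. Comparing it with its Poisson integrals we get $\hat w\le W+\Pi+CA$ in $B_\varrho$. So $f=(w-W)^+$ satisfies $\|f\|_{L^1(B_\varrho)}\le CA$.

For large $b$ we may use \eqref{kato} with $W$ in place of $g$ and with $\psi=f^{2\gamma-1}\zeta^2$, where $\gamma\ge1$ and $\zeta\in C_c^\infty(B_\varrho)$. As $w\ge f$ and $b\ge2$, this gives
\[
\int_\Om|\nabla(f^\gamma\zeta)|^2+\int_{\partial\Om}(f^\gamma\zeta)^2\le C\gamma^2\int f^{2\gamma}|\nabla\zeta|^2 .
\]
By \eqref{sob} applied to $(f^\gamma\zeta)^2$,
\[
\|f^\gamma\zeta\|_{L^{2m/(m-1)}}^2\le C\gamma^2\int f^{2\gamma}(\zeta^2+|\nabla\zeta|^2).
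\]
Moser's iteration \cite[Section 4.2]{HL} turns these inequalities into $\|f\|_{L^\infty(B_{\varrho/2})}\le C\|f\|_{L^1(B_\varrho)}$. Thus
\[
w(0)\le W(0)+CA\le\Theta_m-(b/4-C)A\le\Theta_m
\]
as soon as $b$ exceeds a constant depending on $m$. Letting $L\to\infty$, we have proved that $\M_{m,2}(s)\le\Theta_m$ for $s\le s_m$.

\subsection{The lower bound}

We first realise $w_*$ as the torsion function of a Schr\"odinger operator. Let $V=(1+\Delta w_*)/w_*$. This measure vanishes in $B_R$, has surface density $N'(R)/U(R)$ on $\partial B_R$, and has density $(N''+\frac{m-1}rN')/U$ outside. By Lemma \ref{Lode}, $V\ge0$.

Let $\varphi\in H^1(\R^m)$ have compact support. Multiply \eqref{ric} by $\varphi^2$ and integrate by parts over $\R^m$. Young's inequality gives $\int(w_*^2-w_*)\varphi^2\le\int w_*^2|\nabla\varphi|^2$. For $f=w_*\varphi$ this reads
\begin{equation}\label{gap}
\int|\nabla f|^2+\int f^2\,dV=\int w_*^2|\nabla\varphi|^2+\int w_*\varphi^2\ge\int f^2 .
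\end{equation}
Let $z_L\in H^1_0(B_L)$ solve $-\Delta z_L+Vz_L=1$. Then $f_L=w_*-z_L$ solves the homogeneous equation in $B_L$, and $0\le f_L\le\Theta_m$. With $\zeta=(e^{-r/2}-e^{-L/2})^+$, inequality \eqref{gap} gives
\[
\|f_L\zeta\|_{L^2}\le\|f_L\nabla\zeta\|_{L^2}\le\tfrac12\|f_L\zeta\|_{L^2}+\tfrac12e^{-L/2}\Theta_m|B_L|^{1/2}.
\]
Hence $z_L\to w_*$ in $L^2_{\rm loc}$, and $\|z_L\|_\infty\to\Theta_m$.

Next we pass to open sets by homogenisation, a device used in \cite{HLP} for the infimum of the same product. Since $m\ge2$, and since $V\ge0$ charges no set of zero capacity, the density theorem of Dal Maso and Mosco \cite{DM} applies; see also \cite[Chapter 4]{BB}. It provides open subsets of $B_L$ whose Dirichlet resolvents converge, in the operator norm of $L^2(B_L)$, to that of $-\Delta+V$ on $B_L$. In particular their first eigenvalues converge, and their torsion functions converge to $z_L$ in $L^2$. Let $\eps>0$. After an exhaustion by smooth sets and a slight contraction, we obtain a smooth bounded open set $D$ with $\lb(D,\infty)>1$ whose Dirichlet torsion function exceeds $\Theta_m-\eps$ somewhere. By \eqref{ball}, $\M_{m,2}(0)\ge\Theta_m$.

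For $b=1/s<\infty$ we roughen the boundary; compare \cite[Section 4]{BCS}. Since $\lb(D,b_1)\to\lb(D,\infty)$ as $b_1\to\infty$, we can fix $b_1<\infty$ with $\lb(D,b_1)>1$. Let $\psi$ be a Lipschitz function on $\partial D$ with $\tau\le\psi\le2\tau$ and $|\nabla\psi|=1/\tau$ a.e. An affine function of the geodesic distance to a fine net will do. Put
\[
\Om=\overline D\cup\{x+t\,n(x):x\in\partial D,\ 0<t<\psi(x)\},
\]
where $n$ is the outward normal. Integration along normals gives $\int_{\partial D}f^2+\int_{\Om\setminus D}f^2\le C_{D,b}\,\tau\,q(f)$ for $f\in H^1(\Om)$. Therefore
\[
\int_\Om f^2\le\big(\lb(D,b_1)^{-1}+O(\tau)\big)q(f),
\]
and $\lb(\Om,b)\ge1$ for small $\tau$. By the maximum principle, the Robin torsion function of $\Om$ dominates the Dirichlet torsion function of $D$. So \eqref{ball} gives $\M_{m,2}(s)\ge\Theta_m$ for every $s$.

\subsection{Large dimensions}

It remains to prove \eqref{asy}. Constants are now absolute. Let $a=(m-1)/2$. We can rewrite \eqref{Up} as
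\[
U'=\Big(1-\frac ar\Big)U-\frac12-\xi,\qquad\xi=\frac{1-a/r}{2(1+3y^2)}+\frac{(1-y)(3y^2-1)}{2(1+y)(1+3y^2)} .
\]
For $r\ge a$ we have $0\le\xi\le1-a/r+1/U$. In particular $N'(a)\le-\frac12+\frac am<0$, so that $a<R<j_1$. Recall that $j_1=a+O(m^{1/3})$ \cite[Chapter XV]{W}. Since $-2\le U'(a)\le U'\le0$ on $[a,\infty)$, it follows that
\[
\Theta_m=N(a)+O(m^{1/3})=\frac m8+U(a)+O(m^{1/3}).
\]
With $E(r)=(r/a)^ae^{a-r}$, the equation for $U$ gives
\[
E(r)U(r)=\int_r^\infty\big(\tfrac12+\xi\big)E .
\]
For $r\ge a$ and $t\ge0$ we have $\log(E(r+t)/E(r))\ge-(1-a/r)t-t^2/(2a)$. Hence $1/U\le C(1-a/r+a^{-1/2})$. Now $\int_a^\infty(1-a/r)E=1$, and Laplace's method gives $\int_a^\infty E=\sqrt{\pi a/2}+O(1)$. So $\int_a^\infty\xi E=O(1)$, and $U(a)=\frac14\sqrt{\pi m}+O(1)$. This proves \eqref{asy}, and with it Theorem \ref{T3}.\hfill$\square$

\begin{remark}{\rm
We have not computed $s_m$. For $s>s_m$, and for $p\ne2$, we know $\M_{m,p}(s)$ only up to the additive constant in Theorem \ref{T2}. The sets which approach $\Theta_m$ are obtained by homogenisation, so Theorem \ref{T3} does not identify the best constants for convex or simply connected sets, which are studied in \cite{BC,BMW,HLP}.}
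\end{remark}

\begin{thebibliography}{99}
\bibitem{AH} W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, Nonlinear Anal. 32 (1998), 819--830.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.
\bibitem{BC} R. Ba\~nuelos, T. Carroll, Brownian motion and the fundamental frequency of a drum, Duke Math. J. 75 (1994), 575--602.
\bibitem{BMW} R. Ba\~nuelos, P. Mariano, J. Wang, Bounds for exit times of Brownian motion and the first Dirichlet eigenvalue for the Laplacian, arXiv:2003.06867.
\bibitem{vdB} M. van den Berg, Spectral bounds for the torsion function, Integral Equations Operator Theory 88 (2017), 387--400.
\bibitem{vdBB} M. van den Berg, D. Bucur, On the torsion function with Robin or Dirichlet boundary conditions, J. Funct. Anal. 266 (2014), 1647--1666; arXiv:1305.2137.
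\bibitem{vdBC} M. van den Berg, T. Carroll, Hardy inequality and $L^p$ estimates for the torsion function, Bull. Lond. Math. Soc. 41 (2009), 980--986.
\bibitem{Br} R. Brooks, On the spectrum of non-compact manifolds with finite volume, Math. Z. 187 (1984), 425--432.
\bibitem{BB} D. Bucur, G. Buttazzo, Variational Methods in Shape Optimization Problems, Birkh\"auser, 2005.
\bibitem{BCS} G. Buttazzo, S. Cito, F. Solombrino, Relations between principal eigenvalue and torsional rigidity with Robin boundary conditions, arXiv:2512.14927.
\bibitem{DM} G. Dal Maso, U. Mosco, Wiener's criterion and $\Gamma$-convergence, Appl. Math. Optim. 15 (1987), 15--63.
\bibitem{GS} T. Giorgi, R. G. Smits, Principal eigenvalue estimates via the supremum of torsion, Indiana Univ. Math. J. 59 (2010), 987--1011.
\bibitem{HL} Q. Han, F. Lin, Elliptic Partial Differential Equations, second edition, American Mathematical Society, 2011.
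\bibitem{HLP} A. Henrot, I. Lucardesi, G. Philippin, On two functionals involving the maximum of the torsion function, ESAIM Control Optim. Calc. Var. 24 (2018), 1585--1604.
\bibitem{M} V. G. Maz'ya, Sobolev Spaces, second edition, Springer, 2011.
\bibitem{V} H. Vogt, $L_\infty$-estimates for the torsion function and $L_\infty$-growth of semigroups satisfying Gaussian bounds, Potential Anal. 51 (2019), 37--47; arXiv:1611.03676.
\bibitem{W} G. N. Watson, A Treatise on the Theory of Bessel Functions, second edition, Cambridge University Press, 1944.
\end{thebibliography}

\end{document}
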